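\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cgrid}{\chi_{\boxplus}}
\newcommand{\cinf}{\chi_{\infty}}
\newcommand{\chex}{\chi_{\rm hex}}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}

\title{\bf Optimal Interleaving Schemes with Repetitions\\ in Hexagonal and Grid Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
An interleaving scheme of strength $t$ with $r$ repetitions labels the vertices
of a graph so that every connected set of at most $t$ vertices carries each
label at most $r$ times. We study the least possible number of labels, with no
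restriction to lattice or periodic schemes. In the hexagonal graph we prove,
for every $r\ge2$, that this number lies between $t^2/r^2$ and $\ceil{t/r}^2$.
This determines it asymptotically for every $r\ge 2$, and exactly whenever $r$
divides~$t$. For two repetitions we solve the problem for all $t$ in all three
standard planar models. The answers are $\ceil{3t^2/16}$ in the grid graph,
$\ceil{t(3t-2)/8}$ in the infinity graph, and $\ceil{t^2/4}$ in the hexagonal
graph. For general $r$ we determine the leading coefficient in the grid and
infinity graphs to within a factor $1+1/r$, and obtain a similar result in the
infinity graph of $\Z^3$. Lattice interleavers turn out not to be optimal in the
grid graph. They are beaten for $r=2$ and every odd $t\ge11$, and by a constant
factor for $r=3$.
\end{abstract}

\section{Introduction}

A translation-invariant graph on $\Z^m$ is specified by its \emph{edge vectors},
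the differences of adjacent vertices. Three such graphs on $\Z^2$ serve as
models for two-dimensional bursts of errors. The \emph{grid graph}
$\cG_2^{\boxplus}$ has edge vectors $\pm(1,0)$ and $\pm(0,1)$. Adding
$\pm(1,1)$ gives the \emph{hexagonal graph} $\cG_2^{\rm hex}$. This is the
nearest-neighbor graph of the lattice $A_2$, with $(x,y)$ standing for the
Eisenstein integer $x+y\omega$, where $\omega=e^{2\pi i/3}$. Adding also
$\pm(1,-1)$ gives the \emph{infinity graph} $\cG_2^\infty$. More generally,
the edge vectors of $\cG_m^\infty$ are the nonzero elements of $\{-1,0,1\}^m$.

\begin{definition}
The \emph{dispersion} $d(X)$ of a finite set $X$ of vertices is the least number
of edges in a connected subgraph that contains $X$. It is called the
\emph{tristance} $d_3$ if $|X|=3$ and the \emph{quadristance} $d_4$ if $|X|=4$.
\end{definition}

\begin{definition}
An \emph{interleaving scheme of strength $t$ with $r$ repetitions} is a labeling
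of the vertices in which any $r+1$ distinct vertices with a common label have
dispersion at least $t$. Its \emph{degree} is the number of labels. It is a
\emph{lattice interleaver} if its label classes are the cosets of a sublattice.
\end{definition}

Equivalently, no label occurs more than $r$ times in a connected set of at most
$t$ vertices. If each label class is protected by an $r$-error-correcting code,
then any connected burst of size at most $t$ can be corrected. We write
$\cgrid(t,r)$, $\chex(t,r)$, and $\cinf(t,r)$ for the least possible degree in
the three planar models.

Blaum, Bruck, and Vardy~\cite{BBV} determined $\cgrid(t,1)$, and repetitions
were introduced by Blaum, Bruck, and Farrell~\cite{BBF}. Most of what is known
for $r\ge2$ concerns lattice interleavers. Etzion and Vardy~\cite{EV} showed
that the best ones in the grid graph have degree asymptotic to $3t^2/16$ for
$r=2$ and to $8t^2/81$ for $r=3$. For $r=2$, the best lattice interleavers are
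known exactly in all three models~\cite{EV,SE}. For unrestricted schemes,
Merksamer and Etzion~\cite{ME} proved that $\cgrid(t,2)=\floor{(3t^2+4)/16}$
when $t$ is even. Etzion, Schwartz, and Vardy~\cite{ESV}, who record the case of
odd $t$ as open, classified the optimal tristance anticodes and constructed
quadristance anticodes. From these they derived
\begin{equation}\label{old}
\cgrid(t,2)\ge\frac{t(t+1)}7,\quad
\cinf(t,2)\ge\frac{2t^2-1}7,\quad
\chex(t,2)\ge\frac{t(t+1)}6,\quad
\cgrid(t,3)\ge\frac{t(t+2)}{18}.
\end{equation}
We know of no later improvement of these results. In particular, the leading
coefficient of the optimal degree does not seem to have been known for any
$r\ge3$ in any of the three models.

Our main result gives this coefficient in the hexagonal graph for every
$r\ge2$. In \S2 we prove that, for all $t$,
\begin{equation}\label{main1}
\frac{t^2}{r^2}\ \le\ \chex(t,r)\ \le\ \ceil{\frac tr}^2 .
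\end{equation}
In \S2 and \S3 we settle the case of two repetitions completely. For all
$t\ge1$,
\begin{equation}\label{main2}
\cgrid(t,2)=\ceil{\frac{3t^2}{16}},\qquad
\cinf(t,2)=\ceil{\frac{t(3t-2)}8},\qquad
\chex(t,2)=\ceil{\frac{t^2}4}.
\end{equation}
In \S4 we treat general $r$ in $\cG_2^\boxplus$, $\cG_2^\infty$, and
$\cG_3^\infty$, with bounds whose leading coefficients have ratio tending to $1$
as $r$ grows. We also construct schemes with three repetitions in the grid graph
whose degree is $3t^2/32+O(t)$, which is less than any lattice interleaver
achieves. Consequences for codes and anticodes, and the cases that remain open,
are collected in \S5.

All our lower bounds come from connecting consecutive points of a long strip.
This way of building short networks goes back to Few~\cite{Few}, and was used
for rectilinear Steiner trees by Chung and Graham~\cite{CG}. It normally loses a
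term at the two ends of the tree, which matters when the tree has only $r+1$
terminals. The key to~\eqref{main1} is a choice of terminals for which this
loss cancels exactly.

Throughout, $s^+$ denotes $\max\{s,0\}$.

\section{Optimal interleaving in the hexagonal graph}

\subsection{A lower bound for any number of repetitions}

For $z=(x,y)\in\Z^2$, put
$$
\ell(z)=\min\{x,y\},\qquad u(z)=\max\{x,y\},\qquad \delta(z)=u(z)-\ell(z).
$$
For \emph{every} integer $s$ in the interval $[\ell(z),u(z)]$, the point $z$ is
joined to the diagonal point $(s,s)$ by a path of $|x-s|+|y-s|=\delta(z)$
horizontal and vertical edges. In this subsection, dispersion is measured in
$\cG_2^{\rm hex}$.

\begin{lemma}\label{tree}
Let $X\subset\Z^2$ be a finite set with at least three points. Then
$$
d(X)\ \le\ \sum_{z\in X}\delta(z)\ +\ \max_{z\in X}\ell(z)\ -\ \min_{z\in X}u(z).
$$
\end{lemma}

\begin{proof}
Let $\alpha=\max_{z\in X}\ell(z)$ and $\beta=\min_{z\in X}u(z)$.

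\smallskip\noindent{\bf Case 1:} $\beta\le\alpha$.
Take the diagonal path from $(\beta,\beta)$ to $(\alpha,\alpha)$, which has
$\alpha-\beta$ edges. For each $z\in X$ we have $\ell(z)\le\alpha$ and
$u(z)\ge\beta$, so $[\ell(z),u(z)]$ meets $[\beta,\alpha]$. Hence $z$ can be
joined to this path by $\delta(z)$ edges.

\smallskip\noindent{\bf Case 2:} $\alpha<\beta$.
Now $\ell(z)\le\alpha<\beta\le u(z)$ for all $z\in X$. Join $(\alpha,\alpha)$ to
each $z\in X$ by a path of $\delta(z)$ edges. No point of $X$ is on the
diagonal, and $|X|\ge3$, so two points of $X$ lie on the same side of it. By
symmetry, assume that both satisfy $x>y$. Then both have $x\ge\beta$, and we may
let both paths start with the horizontal segment from $(\alpha,\alpha)$ to
$(\beta,\alpha)$. The union of all the paths then has at most
$\sum_{z\in X}\delta(z)-(\beta-\alpha)$ edges.
\end{proof}

\begin{lemma}\label{telescope}
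Let $r\ge2$ and $L\ge1$. Let $Y\subset\Z^2$ be a finite set in which any $r+1$
distinct points have dispersion at least $t$, and suppose that $1\le u(z)\le L$
for all $z\in Y$. Then
$$
\sum_{z\in Y}\bigl(t-r\,\delta(z)\bigr)\ \le\ r(L+t).
$$
\end{lemma}

\begin{proof}
Let $M=|Y|$. The claim is trivial if $M\le r$, so assume $M>r$. Number the
points so that $\ell(z_1)\le\ell(z_2)\le\dots\le\ell(z_M)$. For each $i$, let
$p_i$ be a point that minimizes $u$ among $z_i,z_{i+1},\dots,z_M$, and write
$u_i=u(p_i)$. For $1\le i\le M-r$, the set
$$
X_i=\{z_i,z_{i+1},\dots,z_{i+r-1},\,p_{i+r}\}
$$
consists of $r+1$ distinct points of $Y$. The largest value of $\ell$ on $X_i$
is $\ell(p_{i+r})$, and the smallest value of $u$ on $X_i$ is at least $u_i$.
Since $\delta(p_{i+r})+\ell(p_{i+r})=u_{i+r}$, Lemma~\ref{tree} gives
$$
t\ \le\ d(X_i)\ \le\ \sum_{j=i}^{i+r-1}\delta(z_j)\ +\ u_{i+r}-u_i .
$$
Add these inequalities. Each $\delta(z_j)$ occurs at most $r$ times. Within each
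residue class of $i$ modulo $r$, the differences $u_{i+r}-u_i$ telescope to at
most $L$. Hence $t(M-r)\le r\sum_{z\in Y}\delta(z)+rL$, as claimed.
\end{proof}

\begin{theorem}\label{hexlower}
Let $r\ge2$, and write $t/r=n+\theta$ with $n\in\Z$ and $0\le\theta<1$. Then
$$
\chex(t,r)\ \ge\ \frac{t^2}{r^2}+\theta(1-\theta).
$$
\end{theorem}

\begin{proof}
Consider a scheme of degree $\chi$ and the region
\begin{equation}\label{region}
R=\{z\in\Z^2:\ 1\le u(z)\le L,\ \delta(z)\le n\}.
\end{equation}
It has $(2n+1)L$ points, and the sum of $\delta$ over these points is $n(n+1)L$.
Apply Lemma~\ref{telescope} to the points of $R$ with each label, and add the
results:
$$
L\bigl((2n+1)t-rn(n+1)\bigr)\ \le\ \chi\,r(L+t).
$$
Dividing by $rL$ and letting $L\to\infty$, we get
$\chi\ge(2n+1)(n+\theta)-n(n+1)=(n+\theta)^2+\theta(1-\theta)$.
\end{proof}

\noindent{\bf Remark.}
The hypothesis $r\ge2$ enters only through Case~2 of Lemma~\ref{tree}. It cannot
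be dropped, since the proper $3$-coloring of $\cG_2^{\rm hex}$ shows that
$\chex(2,1)\le3$.

\subsection{Schemes that attain the bound}

We state the next lemma in any dimension, as it is needed again in \S4. Its
proof is a duality argument of the kind used for directed cut relaxations of the
Steiner problem~\cite{Wong}, applied to the barycentric coordinates of the
Freudenthal triangulation.

\begin{lemma}\label{lattice}
Let $b_1,\dots,b_m$ be a basis of a lattice $\Lambda\subseteq\Z^m$, and put
$b_0=b_1+\dots+b_m$. Let $\cG$ be a connected translation-invariant graph on
$\Z^m$ whose edge vectors lie in the convex hull of $\pm b_0,\dots,\pm b_m$.
Then, for every integer $n\ge1$, any $r+1$ distinct points of $n\Lambda$ have
dispersion at least $nr$ in $\cG$.
\end{lemma}

\begin{proof}
Use coordinates with respect to $b_1,\dots,b_m$, so that $\Lambda$ becomes
$\Z^m$ and $b_0$ becomes $\one=(1,\dots,1)$. For $p\in\Z^m$ and $z\in\R^m$, let
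$\phi_p(z)$ be the measure of the set
$$
\bigl\{s\in[0,n):\ \floor{(z+s\one)/n}=p\bigr\},
$$
where the floor is taken in each coordinate. Then $\sum_p\phi_p(z)=n$. Moreover
$\phi_p(np)=n$, and $\phi_p(nq)=0$ for all $q\in\Z^m$ other than $p$. The function
$$
V(z,z')=\sum_p\bigl(\phi_p(z')-\phi_p(z)\bigr)^+
=\frac12\sum_p\bigl|\phi_p(z')-\phi_p(z)\bigr|
$$
satisfies the triangle inequality.

We claim that $V(z,z+\eta b_i)\le|\eta|$ for all real $\eta$ and $0\le i\le m$.
If $i\ge1$, then adding $\eta b_i$ to $z$ changes $\floor{(z+s\one)/n}$ only for
a set of $s\in[0,n)$ of measure at most $|\eta|$. If $i=0$, it amounts to
replacing the range $[0,n)$ of $s$ by $[\eta,n+\eta)$. The claim follows in both
cases. Every edge vector has the form $\sum_i\eta_ib_i$ with
$\sum_i|\eta_i|\le1$, so $V(z,z')\le1$ for adjacent $z,z'$.

Now take a tree in $\cG$ containing distinct points $np_0,\dots,np_r$, and
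direct its edges away from $np_0$. For $1\le j\le r$, the function $\phi_{p_j}$
goes from $0$ to $n$ along the directed path from $np_0$ to $np_j$. Hence the sum
of $(\phi_{p_j}(z')-\phi_{p_j}(z))^+$ over all directed edges $(z,z')$ of the
tree is at least $n$. Summing over $j$ shows that the sum of $V$ over the edges
is at least $nr$. So the tree has at least $nr$ edges.
\end{proof}

\begin{theorem}\label{hexmain}
For all $t\ge1$ and $r\ge2$,
$$
\frac{t^2}{r^2}\ \le\ \chex(t,r)\ \le\ \ceil{\frac tr}^2 .
$$
In particular, $\chex(nr,r)=n^2$ for all $n\ge1$.
\end{theorem}

\begin{proof}
The lower bound is contained in Theorem~\ref{hexlower}. For the upper bound, let
$n=\ceil{t/r}$ and label each point by its coset modulo $n\Z^2$. By
Lemma~\ref{lattice} with the standard basis, this scheme has strength $nr\ge t$.
\end{proof}

For $r=2$, Theorem~\ref{hexlower} is sharp for odd $t$ as well. Thus the optimal
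lattice interleavers of~\cite{SE} for the hexagonal graph are optimal among all
schemes. We include a short verification of the construction.

\begin{theorem}\label{hextwo}
For all $t\ge1$, we have $\chex(t,2)=\ceil{t^2/4}$.
\end{theorem}

\begin{proof}
By Theorem~\ref{hexmain}, we may assume that $t=2n+1$ with $n\ge1$. It then
suffices to find a lattice of index $\ceil{t^2/4}=n^2+n+1$ in which all triples
have tristance at least $t$. Take the ideal of $\Z[\omega]$ generated by
$\zeta=n+1+\omega$, whose norm is $n^2+n+1$.

Every nonzero Eisenstein integer $\eta$ has norm $1$, $3$, or at least $4$. If
the norm is at least $4$, then the Euclidean length of $\eta\zeta$ exceeds $t$.
If the norm is $3$, then $\eta\zeta$ is a unit multiple of
$(2+\omega)\zeta=(2n+1,n+2)$. In both cases, the distance from $0$ to
$\eta\zeta$ in the graph is at least $t$. So a triple of tristance less than $t$
must be an equilateral triangle of side $|\zeta|$. Up to translation and
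multiplication by a unit, this triangle is $\{(0,0),(n+1,1),(n,n+1)\}$.

By \cite[\S3.2]{ESV}, the tristance of three points in $\cG_2^{\rm hex}$ is the
sum of their distances to their coordinatewise median. Here the median is
$(n,1)$, and the sum is $n+1+n=t$.
\end{proof}

\section{Two repetitions in the grid and infinity graphs}

In the grid graph, the tristance of three points is
\begin{equation}\label{d3}
d_3=(x_{\max}-x_{\min})+(y_{\max}-y_{\min}).
\end{equation}
In this section, $d_3$ always denotes this expression, which we also apply to
points of $\R^2$. The map $(x,y)\mapsto(x-y,x+y)$ carries $\Z^2$ onto
$D_2=\{(x,y)\in\Z^2: x\equiv y\bmod2\}$, and the tristance of a triple in
$\cG_2^\infty$ equals $\ceil{d_3/2}$, with $d_3$ evaluated at its image. Both
facts are from~\cite{EV}; see also \cite[\S2 and \S3.1]{ESV}.

In either model, therefore, a scheme of strength $t$ with two repetitions is a
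labeling of a lattice $\Gamma$ such that $d_3\ge T$ for any three distinct
points with a common label. Here
$$
(\Gamma,T)=(\Z^2,\,t)\ \text{ in the grid graph},\qquad
(\Gamma,T)=(D_2,\,2t-1)\ \text{ in the infinity graph}.
$$
Let $\lambda\in\{1,2\}$ be the index of $\Gamma$ in $\Z^2$.

\subsection{Lower bounds}

\begin{lemma}\label{scale}
For $r\in\{2,3\}$ and all $N\ge1$, we have $\cgrid(Nt,r)\le N^2\cgrid(t,r)$.
\end{lemma}

\begin{proof}
Let $F$ be a scheme of strength $t$. For $z\in\Z^2$ and
$z'\in\{0,\dots,N-1\}^2$, give $Nz+z'$ the label $(F(z),z')$. Each new label
class is a translate of an old class dilated by $N$. Dilation multiplies
tristance by $N$, by~\eqref{d3}. The same holds for quadristance, by the formula
of \cite[\S4.2]{ESV} recalled in \S4.2 below.
\end{proof}

Fix a labeling of $\Gamma$ with $\chi$ labels, and integers $0\le\alpha<\beta<H$.
Let $\psi(y)$ be the distance from $y$ to the interval $[\alpha,\beta]$, and put
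$$
c=\beta-\alpha,\qquad \Psi=\psi(0)+\psi(1)+\dots+\psi(H-1).
$$
Consider the points of $\Gamma$ with $0\le y<H$ and $0\le x<\lambda L$. There
are $L$ of them in each row. For each label, list the points with that label in
order of nondecreasing $x$. We call three consecutive points of such a list a
\emph{window}. The number of windows is between $HL-2\chi$ and $HL$.

Let $W=\bigl((x_1,y_1),(x_2,y_2),(x_3,y_3)\bigr)$ be a window, and let
$y_{\min}\le y_{\rm mid}\le y_{\max}$ be $y_1,y_2,y_3$ in sorted order. Define
$$
\gamma(W)=c+\psi(y_1)+\psi(y_2)+\psi(y_3)-(y_{\max}-y_{\min}).
$$
Since $\psi(y_{\max})\ge(y_{\max}-\beta)^+$ and
$\psi(y_{\min})\ge(\alpha-y_{\min})^+$, we have
\begin{equation}\label{gamma}
\gamma(W)\ \ge\ (\beta-y_{\max})^++(y_{\min}-\alpha)^++\psi(y_{\rm mid})\ \ge\ 0.
\end{equation}
Also, $d_3(W)+\gamma(W)=x_3-x_1+c+\psi(y_1)+\psi(y_2)+\psi(y_3)$. Over the
windows of one label, the differences $x_3-x_1$ add up to at most $2\lambda L$.
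Each point lies in at most three windows. Therefore
\begin{equation}\label{sum}
\sum_W\bigl(d_3(W)+\gamma(W)\bigr)\ \le\ L\,(2\lambda\chi+Hc+3\Psi).
\end{equation}

The next lemma also follows from~\cite{ME} and Lemma~\ref{scale}, but
\eqref{sum} gives a short direct proof.

\begin{lemma}\label{gridlower}
For all $t\ge1$, we have $\cgrid(t,2)\ge3t^2/16$.
\end{lemma}

\begin{proof}
Apply~\eqref{sum} to a scheme of strength $4t$, with $H=3t$, $\alpha=t$, and
$\beta=2t$. Then $\Psi=t^2$, and letting $L\to\infty$ gives
$12t^2\le2\chi+6t^2$. Hence $3t^2\le\cgrid(4t,2)\le16\cgrid(t,2)$.
\end{proof}

In the infinity graph, we must also keep track of the parity of $d_3$.

\begin{lemma}\label{inflower}
For all $t\ge1$, we have $\cinf(t,2)\ge t(3t-2)/8$.
\end{lemma}

\begin{proof}
We may assume $t\ge2$. Let $\varepsilon(W)\in\{0,1\}$ be the parity of $d_3(W)$,
so that $d_3(W)+\varepsilon(W)\ge2t$. In $D_2$ we have
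$x_3-x_1\equiv y_3-y_1\pmod 2$. Hence $\varepsilon(W)$ is the parity of the
distance from $y_2$ to the interval with endpoints $y_1,y_3$. In particular, if
$\varepsilon(W)=1$, then $y_2$ is the strict maximum or the strict minimum of
$y_1,y_2,y_3$.

Put $\iota(y)=0$ if $\alpha<y<\beta$, and $\iota(y)=1$ otherwise. Define the
\emph{slack} of $W$ to be the integer
$$
\sigma(W)=\gamma(W)+\iota(y_2)-\varepsilon(W).
$$
If $\varepsilon(W)=1$ and $\iota(y_2)=0$, then $\gamma(W)\ge1$
by~\eqref{gamma}. So the slack is never negative. We have
$2t+\sigma(W)\le d_3(W)+\gamma(W)+\iota(y_2)$, and $\iota=1$ on exactly $H-c+1$
of the $H$ rows. Thus~\eqref{sum} yields
\begin{equation}\label{slack}
0\ \le\ \sum_W\sigma(W)\ \le\ L(4\chi-Q)+4t\chi,
\qquad Q=H(2t-c)-3\Psi-(H-c+1).
\end{equation}
Letting $L\to\infty$ gives $4\chi\ge Q$.

\smallskip\noindent{\bf Case 1:} $t=2k$.
Take $H=3k$ and $(\alpha,\beta)=(k-1,2k)$. Then $\Psi=k(k-1)$ and
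$Q=6k^2-2k=t(3t-2)/2$, as required.

\smallskip\noindent{\bf Case 2:} $t=2k+1$.
Take $H=3k+1$ and consider the two choices $(\alpha,\beta)=(k,2k)$ and
$(\alpha,\beta)=(k-1,2k+1)$. They have $\Psi=k(k+1)$ and $\Psi=k(k-1)$,
respectively, and both give $Q=6k^2+4k$. Since $t(3t-2)/2=Q+\frac12$, it remains
to exclude the equality $4\chi=Q$.

Suppose that $4\chi=Q$, so that $k$ is even. By~\eqref{slack}, the number of
windows with positive slack for either choice is bounded independently of $L$.
Row $k$ has $L$ points. So, for large $L$, some point in row $k$ is the center
of five consecutive points of its list whose three windows have zero slack for
both choices.

Look first at the middle window, with $(\alpha,\beta)=(k,2k)$. Since
$\iota(k)=1$, zero slack forces $\gamma=0$ and $\varepsilon=1$.
By~\eqref{gamma}, we have $k\le y_{\rm mid}\le2k$. Hence $k$ is the strict
minimum of the window, and $y_{\rm mid}-k$ is odd. As $k$ is even, one of the two
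list neighbors of the center lies in a row $y'$ with $k<y'<2k$.

Now look at the window centered at that neighbor, with
$(\alpha,\beta)=(k-1,2k+1)$. Its rows are $k,y',y''$, in this order or the
reverse, for some $y''$. If $y''\ge y'$, then $\varepsilon=0$ and
$\gamma\ge y_{\min}-\alpha=1$. If $y''<y'$, then $\gamma\ge\beta-y'\ge2$. Either
way the slack is positive, a contradiction.
\end{proof}

\subsection{Optimal constructions}

For even $t$, lattice interleavers will meet these bounds (compare
\cite{EV,SE}). For odd $t$, we start with a lattice only half of whose points
lie in $\Gamma$, and move the other half into $\Gamma$. One lemma covers both
situations.

\begin{lemma}\label{triples}
Let $\Lambda\subset\R^2$ be generated by $v=(a,b)$ and $w=(f,-e)$, where
$a,b,e,f$ are positive and $0\le a-b\le e+f$. Let $\Delta=ae+bf$ and
$$
\tau=\min\left\{2(e+f),\ \frac{2\Delta}{\max\{e,f\}}\right\}.
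$$
Up to translation and negation, every triple of distinct points of $\Lambda$
with $d_3<\tau$ is of the form $\{0,w,v+iw\}$ with $i\in\{-1,0,1\}$. The triple
$\{0,w,v+iw\}$ has $d_3\ge\tau_i$, where
$$
\tau_{-1}=b+2e+\max\{f,a-f\},\qquad \tau_0=a+b+e,\qquad
\tau_1=a+f+\max\{b,e\}.
$$
\end{lemma}

\begin{proof}
Let $z=(x,y)=jv+iw$ be a nonzero vector with $|x|+|y|<\tau$. We have
$$
|j|\Delta=|ex+fy|\le\max\{e,f\}\,(|x|+|y|)<2\Delta,
$$
so $|j|\le1$. If $j=0$, then $i=\pm1$. If $j=1$, then $x-y=a-b+i(e+f)$ is less
than $2(e+f)$ in absolute value, so $-2\le i\le1$.

In a triple with $d_3<\tau$, all three differences have $L_1$-norm less than
$\tau$. Hence two of the points differ by $w$, and the coefficient of $v$ in the
third differs from theirs by one. After a translation and possibly a negation,
the triple is $\{0,w,v+iw\}$, where both $i$ and $i-1$ lie between $-2$ and $1$.
The bounds $\tau_i$ are read off from~\eqref{d3}.
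\end{proof}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.3}
\small
$$
\begin{array}{|c|c|c|c|c|c|}
\hline
\text{graph}&t&(a,b)&(f,e)&\Delta/\lambda&
(\tau_{-1}{-}T,\ \tau_0{-}T,\ \tau_1{-}T)\\ \hline\hline
&4k&(2k,\,k)&(k,\,k)&3k^2&(0,0,0)\\
\boxplus&4k+1&(2k,\,k+1)&(k+\frac12,\,k)&3k^2+\frac32k+\frac12&(\frac12,0,\frac12)\\
&4k+2&(2k+1,\,k)&(k,\,k+1)&3k^2+3k+1&(1,0,0)\\
&4k+3&(2k+2,\,k)&(k+\frac12,\,k+1)&3k^2+\frac92k+2&(\frac12,0,\frac12)\\ \hline
&4k&(4k,\,2k)&(2k+1,\,2k-1)&6k^2-k&(0,0,2)\\
\infty&4k+1&(4k+1,\,2k-1)&(2k,\,2k+1)&6k^2+2k+\frac12&(1,0,1)\\
&4k+2&(4k+2,\,2k)&(2k+1,\,2k+1)&6k^2+5k+1&(0,0,1)\\
&4k+3&(4k+2,\,2k+2)&(2k+2,\,2k+1)&6k^2+8k+3&(1,0,1)\\ \hline
\end{array}
$$
\caption{Parameters of optimal interleaving schemes with two repetitions}
\label{params}
\end{table}

\begin{theorem}\label{two}
For all $t\ge1$,
$$
\cgrid(t,2)=\ceil{\frac{3t^2}{16}}
\qquad\text{and}\qquad
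\cinf(t,2)=\ceil{\frac{t(3t-2)}8}.
$$
\end{theorem}

\begin{proof}
The lower bounds are Lemmas~\ref{gridlower} and~\ref{inflower}. For $t\le2$, one
label suffices. For $t=3$ in the grid graph, label $(x,y)$ by the parity of
$x+y$. In all other cases, let $\Lambda$ be the lattice of Lemma~\ref{triples}
with the parameters in Table~\ref{params}.

The hypotheses of that lemma hold in every row. We have $2(e+f)=\lambda t$, and
$\Delta\ge(e+f)\max\{e,f\}$ with the single exception of $t=4$ in the infinity
graph. Thus $\tau=\lambda t\ge T$, apart from that exception, where $\tau=20/3$
and $T=7$. There $d_3$ is an integer, so $d_3\ge\tau$ still implies $d_3\ge T$.
By the last column of the table, all triples of $\Lambda$ satisfy $d_3\ge T$.

Put $\nu=\Delta/\lambda$. In the grid graph, $\nu-3t^2/16$ is $0$, $\frac14$, or
$\frac5{16}$. In the infinity graph, $\nu-t(3t-2)/8$ is $0$ or $\frac38$. Since
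$2\nu$ is an integer, the degree claimed in the theorem equals $\ceil\nu$. If
$t$ is even, then $\Lambda$ is a sublattice of $\Gamma$ of index $\nu$, and its
cosets form the required scheme.

Now let $t$ be odd. Put $\xi=(\lambda/2,0)$ and $w'=w+\xi$. Then $w'\in\Gamma$,
and the lattice $\Lambda'$ generated by $v$ and $2w$ is a sublattice of $\Gamma$
of index $2\nu$. The set
$$
P=\Lambda'\cup(\Lambda'+w')\subseteq\Gamma
$$
is obtained from $\Lambda$ by moving the points outside $\Lambda'$ by $\xi$.
This lowers $d_3$ by at most $\lambda/2$. We claim that all triples of $P$ still
satisfy $d_3\ge T$. In the grid graph this holds because $d_3$ is an integer on
$P$. In the infinity graph $\tau=\tau_{-1}=\tau_1=T+1$, so we need only consider
translates of $\pm\{0,w,v\}$. Two points of such a triple differ by
$v\in\Lambda'$, so they are either both moved or both left in place. The triple
therefore keeps width at least $a$ and height $b+e$, and $a+b+e=T$.

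It remains to cover $\Gamma$ with $\ceil\nu$ translates of $P$. The group
generated by $\Lambda'$ and $w'$ contains $2w'-2w=(\lambda,0)$, and hence all
points of $\Gamma$ in row $0$. It also meets row $1$, because $\gcd(b,e)=1$ for
each odd $t$ in the table. So this group is $\Gamma$, and the cosets of
$\Lambda'$ in $\Gamma$ are $\Lambda'+iw'$ for $0\le i<2\nu$. Give the coset
$\Lambda'+iw'$ the label $\floor{i/2}$. This uses $\ceil\nu$ labels, and each
label class lies in a translate of $P$.
\end{proof}

\noindent{\bf Remark.}
The best lattice interleavers with two repetitions in the grid graph have degree
$3k^2+2k$ for $t=4k+1$, and $3k^2+5k+2$ for $t=4k+3$~\cite{EV,SE}. By
Theorem~\ref{two}, they are not optimal for any odd $t\ge11$, and they use about
$t/8$ labels too many. The first instance is $\cgrid(11,2)=23$, where a lattice
needs $24$.

\section{More repetitions and more dimensions}

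\subsection{General bounds in the grid and infinity graphs}

In the grid graph, a point has only one nearest vertex on a horizontal line, so
the cancellation in Lemma~\ref{telescope} is not available. Without it, the same
argument holds with one factor $r$ replaced by $r+1$.

\begin{lemma}\label{comb}
Let $\cG$ be a connected translation-invariant graph of finite degree on $\Z^m$,
and let $g$ be an edge vector. For a coset $C$ of $\Z g$, let $\delta(C)$ be the
common distance of its points from $\Z g$. Then the degree $\chi$ of any scheme
of strength $t$ with $r$ repetitions satisfies
$$
r\chi\ \ge\ \sum_C\bigl(t-(r+1)\delta(C)\bigr)^+ .
$$
\end{lemma}

\begin{proof}
For each vertex $z$, choose a nearest vertex $s(z)g$ of $\Z g$, in such a way
that $s(z+g)=s(z)+1$. Write $\delta(z)$ for the distance between them. Consider
the points with $1\le s(z)\le L$ and $(r+1)\delta(z)<t$. Let $z_1,\dots,z_M$ be
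those with a given label, in order of nondecreasing $s$. Joining $r+1$
consecutive points to a path along $\Z g$ shows that
$$
t\ \le\ s(z_{i+r})-s(z_i)+\sum_{j=i}^{i+r}\delta(z_j)\qquad(1\le i\le M-r).
$$
As in Lemma~\ref{telescope}, it follows that
$\sum_j\bigl(t-(r+1)\delta(z_j)\bigr)\le r(L+t)$. Add over all labels, divide by
$L$, and let $L\to\infty$.
\end{proof}

Let $\mu=t/(r+1)$, and let $B(j)$ be the number of cosets with $\delta(C)\le j$.
Then Lemma~\ref{comb} can be rewritten as
\begin{equation}\label{integral}
\chi\ \ge\ \frac{r+1}r\int_0^\mu B(\floor s)\,ds .
\end{equation}

\begin{theorem}\label{gridgeneral}
For all $t,r\ge1$,
$$
\frac{t^2}{r(r+1)}\ \le\ \cgrid(t,r)\ \le\ \ceil{\frac tr}^2 .
$$
Moreover, $\cgrid(nr,r)=n^2$ whenever $r>n(n-1)$.
\end{theorem}

\begin{proof}
The upper bound follows from Lemma~\ref{lattice} with the standard basis. For
the lower bound take $g=(1,0)$, so that $B(j)=2j+1$. The integral
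in~\eqref{integral} equals $\mu^2$ at integer values of $\mu$ and is linear
between them. By convexity it is at least $\mu^2$. Finally, let $t=nr$ and keep
only the cosets with $\delta(C)\le n-1$ in Lemma~\ref{comb}. This gives
$r\chi\ge rn^2-n(n-1)$, so $\chi>n^2-1$ when $r>n(n-1)$.
\end{proof}

\noindent{\bf Remark.}
Chung and Graham~\cite{CG} showed that any $k$ points in the unit square have a
rectilinear Steiner tree of length at most $\sqrt k+O(1)$. Using a square as an
anticode, one can deduce from this that the coefficient of $t^2$ is at least
$(1-O(r^{-1/2}))/r^2$. The bound of Theorem~\ref{gridgeneral} is sharper, and is
explicit for all $t$ and $r$.

\begin{theorem}\label{infgeneral}
Let $m\in\{2,3\}$ and $t>r\ge1$. The least degree $\chi$ of a scheme of strength
$t$ with $r$ repetitions in $\cG_m^\infty$ satisfies
$$
\frac{2^{m-1}(t-r-1)^m}{r(r+1)^{m-1}}\ \le\ \chi\ \le\ 2^{m-1}\ceil{\frac tr}^m .
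$$
\end{theorem}

\begin{proof}
Take $g=(1,\dots,1)$. A point is within distance $j$ of $\Z g$ exactly when its
largest and smallest coordinates differ by at most $2j$. Each coset has one
point whose largest coordinate is $0$, so
$$
B(j)=(2j+1)^m-(2j)^m\ \ge\ m(2j)^{m-1}.
$$
Hence the integral in~\eqref{integral} is at least $2^{m-1}(\mu-1)^m$, which
proves the lower bound.

For the upper bound, use the basis $(1,1),(1,-1)$ if $m=2$, and the basis
$(-1,1,1)$, $(1,-1,1)$, $(1,1,-1)$ if $m=3$. In both cases the lattice has index
$2^{m-1}$, and the vectors $\pm b_0,\dots,\pm b_m$ include all vertices of the
cube $[-1,1]^m$. So Lemma~\ref{lattice} applies with $n=\ceil{t/r}$.
\end{proof}

In particular, the body-centered cubic lattice gives asymptotically optimal
schemes in $\cG_3^\infty$ as $r$ and $t/r$ both tend to infinity.

\subsection{Three repetitions in the grid graph}

We recall the formula for quadristance in the grid graph
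(\cite{EV}, \cite[\S4.2]{ESV}). Given four points, let
$x_{(1)}\le\dots\le x_{(4)}$ and $y_{(1)}\le\dots\le y_{(4)}$ be their sorted
coordinates, and put $X=x_{(4)}-x_{(1)}$ and $Y=y_{(4)}-y_{(1)}$. If the two
lowest points are the two leftmost or the two rightmost, then $d_4=X+Y$.
Otherwise,
\begin{equation}\label{d4}
d_4=X+Y+\min\{x_{(3)}-x_{(2)},\ y_{(3)}-y_{(2)}\}.
\end{equation}

\begin{lemma}\label{six}
Let $\pi$ be the permutation of $\Z/6\Z$ that maps $0,1,2,3,4,5$ to
$0,2,4,1,5,3$, respectively, and let
$P=\{(x,y)\in\Z^2: x\equiv\pi(y)\bmod6\}$. Then any four distinct points of $P$
have quadristance at least $8$.
\end{lemma}

\begin{proof}
The differences $\pi(y+1)-\pi(y)$ are $2,2,3,4,4,3$ modulo $6$, so no two points
of $P$ are diagonal neighbors. We use only this fact and the fact that $\pi$ is
a permutation. Both are preserved when the axes are interchanged. Together they
imply that points of $P$ in adjacent rows differ by at least $2$ in $x$.

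Suppose that four points have $d_4\le7$. Then $X+Y\le7$, and by symmetry we may
assume $Y\le3$. If two of the points share a row, then $X\ge6$ and $Y\le1$.
Three points in one row would give $X\ge12$, and two points in each of two
adjacent rows would give $X\ge8$. Both are impossible. So the four points occupy
four consecutive rows. Thus $Y=3$ and $X\le4$, and the $x$-coordinates are
distinct.

If $X=3$, these four rows use four consecutive residues of $x$ modulo $6$. The
next two rows then use the other two residues, which are consecutive. This gives
diagonal neighbors, so in fact $X=4$. If the two lowest points were the two
leftmost or the two rightmost, we would have $X\ge2+1+2=5$. Hence~\eqref{d4}
applies, and $d_4=4+3+1=8$, a contradiction.
\end{proof}

\begin{theorem}\label{three}
For all $t\ge1$,
$$
\frac{t^2}{12}\ \le\ \cgrid(t,3)\ \le\ 6\ceil{\frac t8}^2 .
$$
\end{theorem}

\begin{proof}
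The lower bound is the case $r=3$ of Theorem~\ref{gridgeneral}. The six
horizontal translates of the set $P$ in Lemma~\ref{six} partition $\Z^2$, so
$\cgrid(8,3)\le6$. Now apply Lemma~\ref{scale} with $N=\ceil{t/8}$.
\end{proof}

The upper bound is $3t^2/32+O(t)$, while the best lattice interleavers have
degree asymptotic to $8t^2/81$~\cite{EV}. Since $3/32<8/81$, lattice
interleavers with three repetitions are not even asymptotically optimal.

\section{Consequences for codes and anticodes}

The proof of Theorem~\ref{hexlower} also bounds the density of a single code,
whether or not its translates partition the plane. Let $r\ge2$, and let
$\mathcal C\subseteq\Z^2$ be a set in which any $r+1$ distinct points have
dispersion at least $t$ in $\cG_2^{\rm hex}$. Let $\rho$ be its upper density.
Apply Lemma~\ref{telescope} to $R\cap(\mathcal C-z)$, with $R$ as
in~\eqref{region}, and average over $z$ in large squares. This gives
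$$
\rho\sum_{p\in R}\bigl(t-r\delta(p)\bigr)\ \le\ r(L+t),
$$
and letting $L\to\infty$ shows that $\rho\le r^2/t^2$. By Lemma~\ref{lattice},
the lattice $nA_2$ is therefore a densest code whose $(r+1)$-point subsets have
dispersion at least $nr$, simultaneously for all $r\ge2$.

Our results also show how much the anticode method loses. The first three
bounds in~\eqref{old} come from optimal tristance anticodes, so no other choice
of anticode improves them. By~\eqref{main2}, the true degrees exceed these
bounds asymptotically by a factor $21/16$ in the grid and infinity graphs, and
by a factor $3/2$ in the hexagonal graph.

Some cases remain open. If $r\ge3$ does not divide $t$, then
Theorem~\ref{hexmain} determines $\chex(t,r)$ only up to an additive term of at
most $2t/r+1$. In the grid and infinity graphs, we have not determined the exact
leading coefficient for any fixed $r\ge3$. For $r=3$ in the grid graph it lies
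between $1/12$ and $3/32$, and Theorem~\ref{three} shows that a search among
lattices cannot find it.

\end{document}
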